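\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\kd}{\mathbf d}

\title{Closed geodesics on collapsing $K3$ surfaces by rescaling the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliveira found closed geodesics of index one and two on Foscolo's collapsing K3 surfaces, near the circle fibres over the equilibria of certain electric potentials. We give a short proof, in which one linear change of variables on loop space turns the collapse into a regular perturbation. The counts improve and a separation hypothesis disappears. We also show that the theorem needs a restriction on the dihedral bubbles, which the original proof makes implicitly.
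\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Closed geodesics of Ricci-flat K\"ahler metrics are of interest for non-linear sigma models \cite{GD}, but they are hard to locate because the metrics are not explicit. Foscolo \cite{Fo} constructed such metrics on the K3 surface which collapse along circles and are well approximated by the Gibbons--Hawking ansatz. For the ansatz itself, Lotay and Oliveira \cite{LO} observed that the fibres over critical points of the potential are geodesics, and counted them by Morse theory.

Oliveira \cite{Ol} carried these geodesics over to Foscolo's metrics. His proof computes the curvature and the Jacobi operators, and applies White's theorem \cite{Wh} in the bubbles. In the collapsing region, where the Jacobi operator degenerates, it estimates the inverse of that operator and the nonlinear remainder of the geodesic equation. We know of no other proof. Picard and Trinca \cite{PT} have since used estimates of a similar kind to construct special Lagrangians in the same metrics.

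\subsection{Summary}

We work directly with the energy. Write a loop near a collapsed fibre as the fibre over a point $y$ plus an oscillation $\epsilon^{3/2}w$. After normalization, the energy converges in $C^2$ to
\[
\int|w'|^2-2\pi h(y),
\]
where $h$ is the potential. Existence, location and index then all follow from the persistence of a nondegenerate critical point. The same elementary fact handles the bubbles. No curvature, Jacobi operator or remainder estimate is needed. The rescaling is a variant of the classical variational reduction for perturbed families of periodic orbits, as in \cite{We}.

\subsection{Main result}

Foscolo's surfaces, recalled in Section \ref{sec:F}, decompose as
\[
X_\epsilon=K_\epsilon\cup\bigcup_{j=1}^8M^j_\epsilon\cup\bigcup_{i=1}^nN^i_\epsilon .
\]
The collapsing region $K_\epsilon$ is governed by a potential $h$ on a flat $3$-torus. It has charges $k_i$ at points $\pm p_i$ and charges $2m_j-4$ at the eight points $q_j$ with $q_j=-q_j$. The bubble $N^i_\epsilon$ is governed by the potential $\phi_i$ of unit charges at $x^i_1,\dots,x^i_{k_i}\in\R^3$. Let $n_-$, $n_0$, $n_+$ be the numbers of $j$ with $m_j\le1$, $m_j=2$, $m_j\ge3$ respectively.

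\begin{theorem}\label{thm:main}
Fix Foscolo's data with $n\ge1$, and let $p_1$ be generic. Then the following hold for all sufficiently small $\epsilon$.
\begin{itemize}
\item[(i)] $K_\epsilon$ contains at least $n+3-n_0$ closed geodesics of index one and at least $n_--1$ of index two. Each is within Hausdorff distance $\epsilon^{13/10}$ of the fibre over a critical point of $h$.
\item[(ii)] If $x^i_1$ is generic, then $N^i_\epsilon$ contains at least $k_i-1$ closed geodesics of index one. Each is within Hausdorff distance $\epsilon\kappa(\epsilon)$ of the fibre over a critical point of $\phi_i$, where $\kappa$ is continuous and monotone and $\kappa(0)=0$.
\end{itemize}
These geodesics are prime and pairwise disjoint. Here ``generic'' means outside a set of measure zero, the other data being fixed. It is used only to make $h$ and $\phi_i$ Morse functions.
\end{theorem}

The main theorem of \cite{Ol} has the counts $n+1$ and $5$ in (i). In (ii) it obtains index one only for widely separated charges. Two further points of comparison should be stated plainly.

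First, that theorem is stated for all $m_j$, but its proof treats every $q_j$ as a negative charge, which means that all $m_j\le1$. In that case we obtain $n+3$ and $7$. We obtain $n+1$ and $5$ whenever $n_-\ge6$. \emph{With no restriction on the $m_j$ the original statement is false}: in Example \ref{ex}, for an open set of $p_1$, no critical point of $h$ lies under $K_\epsilon$.

Second, \cite{Ol} quotes the generic Morse property of $h$ from Morse and Cairns \cite{MC}. Their argument moves one charge in $\R^3$, whereas here $p_1$ and $-p_1$ move together on a torus. The difference matters. In $\R^3$, unit charges at $\pm p$ and a charge $-1$ at the origin have a circle of equilibria for every $p$; see \cite{EP} for such curves of equilibria. Appendix \ref{app} supplies the missing proof. It contains no Riemannian geometry, and a reader who takes ``generic'' to mean that $h$ is Morse does not need it.

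\subsection{Organization}

Section \ref{sec:P} contains two standard lemmas, and Section \ref{sec:F} states what we use from \cite{Fo}. Sections \ref{sec:N} and \ref{sec:K} treat the bubbles and the collapsing region. Section \ref{sec:end} concludes the proof and gives the counterexample.

\section{Preliminaries}\label{sec:P}

\subsection{Persistence of critical points}

\begin{lemma}\label{lem:persist}
Let $\cF_\epsilon$ and $\cF_0$ be smooth functions on a ball about $0$ in a Hilbert space, with $\cF_\epsilon\to\cF_0$ in $C^2$. Suppose that $0$ is a critical point of $\cF_0$ whose Hessian $A$ is invertible and has finite index. Then for small $\epsilon$, $\cF_\epsilon$ has a nondegenerate critical point $z_\epsilon$ of the same index, with $\|z_\epsilon\|\le C\|\nabla\cF_\epsilon(0)\|$.
\end{lemma}

\begin{proof}
On a small fixed ball, and for small $\epsilon$, the map $z\mapsto z-A^{-1}\nabla\cF_\epsilon(z)$ has Lipschitz constant at most $1/2$. It moves $0$ by $o(1)$. So it has a fixed point with $\|z_\epsilon\|\le2\|A^{-1}\nabla\cF_\epsilon(0)\|$. The Hessian of $\cF_\epsilon$ at $z_\epsilon$ tends to $A$ in norm, so it is eventually invertible with the same index.
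\end{proof}

\subsection{Loops near a circle fibre}

Let $B\subset\R^3$ be a ball about $0$ and $S^1=\R/2\pi\mathbb Z$. Let $g$ be a smooth metric on $B\times S^1$, with coordinates $(x,\psi)$. Small elements of
\[
\cH=\Big\{(\xi,\eta)\in H^1(S^1,\R^3\times\R):\ \int\eta=0\Big\}
\]
define loops $\gamma(u)=(\xi(u),u+\eta(u))$. The energy $\cE_g=\int g_\gamma(\gamma',\gamma')\,du$ is smooth in $(\xi,\eta)$. Since $H^1\subset C^0$ and the integrand is quadratic in $\gamma'$, convergence of metrics in $C^2$ implies convergence of their energies in $C^2$ near $0$.

\begin{lemma}\label{lem:slice}
A critical point of $\cE_g$ on $\cH$ is a prime closed geodesic. Its index as a critical point is its Morse index as a geodesic.
\end{lemma}

\begin{proof}
There is a Lagrange multiplier $\mu$ with $d\cE_g(V)=\mu\int d\psi(V)$ for every $H^1$ field $V$ along $\gamma$. This is a second order ordinary differential equation, so $\gamma$ is smooth. Take $V=\gamma'$. Invariance under rotation of the parameter gives $0=2\pi\mu$, so $\gamma$ is a geodesic. It is prime because it winds once around $S^1$. Finally, $\gamma'$ lies in the kernel of the full Hessian and spans a complement to $\cH$, so restricting to $\cH$ does not change the index.
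\end{proof}

\section{Foscolo's $K3$ surfaces}\label{sec:F}

Let $\mathbb T=\R^3/\Lambda$ be a flat torus and let $q_1,\dots,q_8$ be the fixed points of $\tau(x)=-x$. Choose further distinct points $\pm p_1,\dots,\pm p_n$, and integers $k_i\ge1$, $m_j\ge0$ with $\sum k_i+\sum m_j=16$. Let $T$ be $\mathbb T$ with all the $q_j$ and $\pm p_i$ removed.

Let $G$ be the Green function of $\mathbb T$. It is even, its Laplacian is a constant $c_0$ away from $0$, and $G-\frac1{2|x|}$ is analytic near $0$. The potential
\[
h(x)=\sum_{i=1}^nk_i\big(G(x-p_i)+G(x+p_i)\big)+\sum_{j=1}^8(2m_j-4)G(x-q_j)
\]
is even, and it is harmonic away from its poles. There is a circle bundle $\pi:P\to T$ with a connection $\theta$ satisfying $d\theta=-*dh$. Put
\[
g^{gh}_\epsilon=\epsilon^2(1+\epsilon h)^{-1}\theta^2+(1+\epsilon h)|dx|^2 .
\]
This tensor is invariant under a lift of $\tau$ to $P$.

Choose also ALF spaces $M^j$ of type $D_{m_j}$ and $N^i$ of type $A_{k_i-1}$. Away from $k_i$ points, $N^i$ is a circle bundle over $\R^3\setminus\{x^i_1,\dots,x^i_{k_i}\}$ with metric
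\[
g_i=\phi_i^{-1}\theta_i^2+\phi_i|dx|^2,\qquad \phi_i=1+\sum_{l=1}^{k_i}\frac1{2|x-x^i_l|},\qquad d\theta_i=-*d\phi_i .
\]

From these data Foscolo constructs hyperK\"ahler metrics $g^{hk}_\epsilon$ on the K3 surface. The region $K_\epsilon$ is the part of $P/\tau$ over the complement of balls of radius $\sim\epsilon^{2/5}$ about the punctures. We use two properties of these metrics. They come from \cite[Theorem 6.15 and its proof]{Fo}, and are also the starting point of \cite[Section 3]{Ol}.
\begin{itemize}
\item[(F1)] Let $\alpha=(11-2\delta)/5$, where $\delta\in(-\frac12,0)$ is the weight in the construction. Over each compact subset of $T$, the tensor $g^{hk}_\epsilon-g^{gh}_\epsilon$ and its first two covariant derivatives are $O(\epsilon^\alpha)$ with respect to $g^{gh}_\epsilon$. As in \cite{Ol} we take $\delta<-\frac14$, so that $\alpha>\frac{23}{10}$.
\item[(F2)] On $N^i_\epsilon$, the metrics $\epsilon^{-2}g^{hk}_\epsilon$ converge to $g_i$ in $C^2$ on compact subsets of $N^i$.
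\end{itemize}

\section{Geodesics on $N^i_\epsilon$}\label{sec:N}

In this section we fix $i$ and drop it from $\phi_i$, $\theta_i$, $k_i$ and $x^i_l$.

\subsection{Deforming geodesics}

\begin{proposition}\label{prop:N}
Let $x_0$ be a nondegenerate critical point of $\phi$. For small $\epsilon$, $N^i_\epsilon$ contains a prime closed geodesic of index $3-\ind_{x_0}\phi$ within Hausdorff distance $o(\epsilon)$ of the fibre over $x_0$.
\end{proposition}

\begin{proof}
Take $x_0=0$, and put $\phi_0=\phi(0)$ and $H=\Hess\phi(0)$. We first show that
\begin{equation}\label{eq:H}
\text{every eigenvalue of $H$ is smaller than }2\phi_0^3 .
\end{equation}
Let $\rho_l=1/|x_l|$ and $S=\sum\rho_l$, so that $\phi_0=1+S/2$. The forces at $0$ balance, so $\rho_l^2\le\sum_{j\ne l}\rho_j^2\le(S-\rho_l)^2$. Hence $\rho_l\le S/2$ for every $l$. The Hessian of $\frac1{2|x-x_l|}$ at $0$ has eigenvalues $\rho_l^3,-\frac12\rho_l^3,-\frac12\rho_l^3$. So the eigenvalues of $H$ are at most $\sum\rho_l^3\le S^3/4<2\phi_0^3$.

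Since $d\theta$ vanishes at $0$, there is a local trivialization with $\theta=d\psi+a$ and $a=O(|x|^2)$. On $\cH$ we then have
\begin{align*}
\cE_{g_i}&=\int\phi(\xi)^{-1}\big(1+\eta'+a_\xi(\xi')\big)^2+\phi(\xi)|\xi'|^2\\
&=\frac{2\pi}{\phi_0}+\int\Big(\frac{\eta'^2}{\phi_0}+\phi_0|\xi'|^2-\frac{H\xi\cdot\xi}{2\phi_0^2}\Big)+O\big(\|(\xi,\eta)\|^3\big).
\end{align*}
The quadratic form does not couple constant elements of $\cH$ with those of mean zero. On the former it is a negative multiple of $H$. On the latter it is coercive, by \eqref{eq:H} and Wirtinger's inequality $\int|\xi|^2\le\int|\xi'|^2$. So $0$ is a nondegenerate critical point of index $3-\ind H$.

By (F2), Lemmas \ref{lem:persist} and \ref{lem:slice} give a geodesic of $\epsilon^{-2}g^{hk}_\epsilon$ with this index, at distance $o(1)$ from the fibre. Scaling back multiplies distances by $\epsilon$.
\end{proof}

\subsection{Critical points of $\phi$}

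The next statement is known \cite{MC,LO}, and we include its short proof. Recall that when a Morse function passes a critical level, its sublevel set acquires one cell for each critical point, of dimension equal to the index \cite{Mi}. Only a $1$-cell can join two components.

\begin{proposition}\label{prop:phi}
For almost every $x_1$, the function $\phi$ is Morse. It then has at least $k-1$ critical points of index two.
\end{proposition}

\begin{proof}
The derivative of $\nabla\phi(x)$ with respect to $x_1$ is $-\Hess\frac1{2|x-x_1|}$, which is invertible. The first claim follows by parametric transversality.

Consider the sets $\{-\phi\le c\}$, poles included, which are compact for $c<-1$. For $c\ll0$ the poles lie in $k$ different components. For $c$ close to $-1$ they all lie in one. So $-\phi$ has at least $k-1$ critical points of index one.
\end{proof}

\section{Geodesics on $K_\epsilon$}\label{sec:K}

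\subsection{Deforming geodesics}

\begin{proposition}\label{prop:K}
Let $x_0\in T$ be a nondegenerate critical point of $h$. For small $\epsilon$, $K_\epsilon$ contains a prime closed geodesic of index $3-\ind_{x_0}h$ within Hausdorff distance $O(\epsilon^{\alpha-1})$ of the fibre over $x_0$.
\end{proposition}

\begin{proof}
Centre the coordinates at $x_0$. Choose a small ball $B$ about it, disjoint from $\tau(B)$, so that $\pi^{-1}(B)$ embeds in $K_\epsilon$ for small $\epsilon$. Write $\theta=d\psi+a$ over $B$, and unwrap the fibres using $t=\epsilon\psi$. On $B\times\R$,
\[
g^{gh}_\epsilon=(1+\epsilon h)^{-1}(dt+\epsilon a)^2+(1+\epsilon h)|dx|^2 .
\]
Let $g_0=|dx|^2+dt^2$, and write $g^{gh}_\epsilon=g_0+\epsilon b^{gh}_\epsilon$ and $g^{hk}_\epsilon=g_0+\epsilon b^{hk}_\epsilon$. The formula above and (F1) give, in the Euclidean $C^2$ norm,
\begin{equation}\label{eq:b}
b^{gh}_\epsilon=b+O(\epsilon),\qquad b^{hk}_\epsilon=b^{gh}_\epsilon+O(\epsilon^{\alpha-1}),\qquad b:=-h\,dt^2+2a\,dt+h|dx|^2 .
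\end{equation}

In the coordinates $(x,t)$, write the loops of $\cH$ as
\[
\gamma(u)=(y,\epsilon u)+\epsilon^{3/2}w(u),\qquad y\in\R^3,\quad w\in H^1(S^1,\R^4),\quad\int w=0 .
\]
For each $\epsilon$ this is an invertible linear change of variables on $\cH$. We have $\gamma'=\epsilon(\partial_t+\sqrt\epsilon\,w')$ and $\int w'=0$. Therefore
\begin{equation}\label{eq:F}
\cF_\epsilon(y,w):=\epsilon^{-3}\cE_{g^{hk}_\epsilon}(\gamma)-\frac{2\pi}\epsilon=\int|w'|^2+I_\epsilon[b^{hk}_\epsilon](y,w),
\end{equation}
where, for a symmetric tensor $c$,
\[
I_\epsilon[c](y,w)=\int c_{\gamma(u)}\big(\partial_t+\sqrt\epsilon\,w',\,\partial_t+\sqrt\epsilon\,w'\big)\,du .
\]

Fix a small ball in the $(y,w)$ variables. Differentiating under the integral and using $H^1\subset C^0$ gives $\|I_\epsilon[c]\|_{C^2}\le C\|c\|_{C^2}$ on this ball, with $C$ independent of $\epsilon\le1$. By \eqref{eq:b}, we may thus replace $b^{hk}_\epsilon$ by $b$ in \eqref{eq:F}, with an error tending to zero in $C^2$. Since $b$ does not depend on $t$, the functional $I_\epsilon[b]$ is a fixed smooth functional evaluated at $(y,\epsilon^{3/2}w,\sqrt\epsilon\,w')$. It converges in $C^2$ to $2\pi b_y(\partial_t,\partial_t)=-2\pi h(y)$. Hence
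\[
\cF_\epsilon\longrightarrow\cF_0(y,w)=\int|w'|^2-2\pi h(y)\qquad\text{in }C^2 .
\]
The origin is a nondegenerate critical point of $\cF_0$, of index $3-\ind_{x_0}h$. Lemmas \ref{lem:persist} and \ref{lem:slice} give a closed geodesic $(y_\epsilon,w_\epsilon)$ with this index.

To locate it, note that $V=\partial_t$ is a Killing field of $g^{gh}_\epsilon$. So $\nabla_VV=-\frac12\nabla(1+\epsilon h)^{-1}$, and the fibre over $x_0$ is a geodesic of $g^{gh}_\epsilon$. Thus \eqref{eq:F}, with $b^{gh}_\epsilon$ in place of $b^{hk}_\epsilon$, has zero gradient at the origin. By \eqref{eq:b}, $\|\nabla\cF_\epsilon(0)\|=O(\epsilon^{\alpha-1})$. Lemma \ref{lem:persist} now gives $|y_\epsilon|+\|w_\epsilon\|_{H^1}=O(\epsilon^{\alpha-1})$, which bounds the distance to the fibre.
\end{proof}

\subsection{Critical points of $h$}

\begin{proposition}\label{prop:h}
Suppose that $h$ is Morse away from its poles. Let $\mu_r$ be the number of pairs $\pm x\in T$ of critical points of index $r$. Then $\mu_1\ge n_--1$ and $\mu_2\ge n+3-n_0$.
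\end{proposition}

\begin{proof}
Count the $\tau$-orbits of components of $\{h\le c\}$, negative poles included. There are $n_-$ of them for $c\ll0$, and one for $c\gg0$. A pair of $1$-cells exchanged by $\tau$ lowers the count by at most one. A $1$-cell centred at some $q_j$ does not lower it, because $\tau$ exchanges its two ends. Hence $\mu_1\ge n_--1$.

Since $h$ is harmonic, its critical points have index one or two. Apply the Poincar\'e--Hopf theorem to $\nabla h$ on $\mathbb T$, counting negative poles as minima and positive poles as maxima. This gives
\[
n_--2\mu_1+2\mu_2-(2n+n_+)+e=0,
\]
where $e$ is the contribution of the uncharged points $q_j$, so that $|e|\le n_0$. Since $n_-+n_0+n_+=8$, we get
\[
2\mu_2\ge2(n_--1)+2n+n_+-n_--n_0=2(n+3-n_0).\qedhere
\]
\end{proof}

\section{Geodesics on Foscolo's $K3$ surfaces}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:main}}

For generic $p_1$ the function $h$ is Morse, by Proposition \ref{prop:generic}. Propositions \ref{prop:h} and \ref{prop:K} then give (i), because $\alpha-1>\frac{13}{10}$. Propositions \ref{prop:phi} and \ref{prop:N} give (ii), because a bounded function tending to zero with $\epsilon$ is dominated by a continuous monotone $\kappa$ with $\kappa(0)=0$. The geodesics lie in disjoint neighbourhoods of finitely many distinct fibres, so they are disjoint and one bound on $\epsilon$ serves for all of them. \qed

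\subsection{An example}

The following example shows that the counts in (i) must depend on the $m_j$.

\begin{example}\label{ex}
Let $\Lambda=\mathbb Z^3$, $q_1=0$ and $q_8=q=(\frac12,\frac12,\frac12)$. Take $m_1=1$, $m_2=\dots=m_8=2$ and $n=k_1=1$. Put $p_1=q+y$, so that
\[
h(x)=G(x-q-y)+G(x-q+y)-2G(x).
\]
We claim that for all small $y\neq0$, the function $h$ has no critical point in $T$.

Consider first $h_*=2G(x-q)-2G(x)$, which is even in each coordinate. The derivative $\partial_ih_*$ is harmonic in the slab $0<x_i<\frac12$. It vanishes on the boundary away from the poles. At both poles it has nonnegative lower limit and is unbounded above. By the maximum principle it is positive in the slab. So the critical points of $h_*$ are exactly $q_2,\dots,q_7$. The Hessian at these points is diagonal by symmetry, and its diagonal entries are nonzero by Hopf's lemma.

Outside any fixed small ball about $q$, we have $h-h_*\to0$ in $C^2$ as $y\to0$. So there $h$ has exactly one critical point near each of $q_2,\dots,q_7$, and no others. Since $h$ is even, these are the points $q_2,\dots,q_7$ themselves.

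Inside the ball put $z=x-q$. Then $h=\frac1{2|z-y|}+\frac1{2|z+y|}+R_y(z)$, where $R_y$ is even and uniformly smooth. Hence $|\nabla R_y|\le C|z|$. The potential of the two unit charges has a single critical point, at $z=0$, and it is nondegenerate. By scaling, its gradient has length at least $c|z|(|z|+|y|)^{-3}$. If the ball and $y$ are small, the only critical point of $h$ in the ball is therefore $q$.

So for an open set of $p_1$ there is no fibre near which to place any of the $n+6$ geodesics asserted in \cite{Ol}.
\end{example}

\appendix

\section{The potential $h$ is generically Morse}\label{app}

\begin{proposition}\label{prop:generic}
With all other data fixed, $h$ is Morse away from its poles for almost every $p_1$.
\end{proposition}

We show that a persistent degeneracy would force a potential to satisfy an algebraic differential equation other than Laplace's, which its infinitely many poles forbid. The use of K\"ahler differentials to linearize such relations follows Johnson \cite{Jo} and Ax \cite{Ax}.

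Call $f$ a \emph{lattice potential} if it is harmonic on $\R^3\setminus\Pi$, where $\Pi$ is closed, discrete and contains a translate of a lattice, and if $f-c_\lambda/|s-\lambda|$ extends analytically across each $\lambda\in\Pi$ for some $c_\lambda\ne0$.

\begin{lemma}\label{lem:transc}
If $f$ is a lattice potential, the derivatives $\partial^\beta f$ with $\beta_3\le1$ are algebraically independent over the field $\R(s)$ of rational functions on $\R^3$.
\end{lemma}

\begin{proof}
Let $Jf$ be the list of these derivatives with $|\beta|\le N$. Suppose that $Q(s,Jf)=0$ for a nonzero polynomial $Q$. Near a pole $\lambda$ put $r=|s-\lambda|$. Then
\[
Q(s,Jf)=r^{-2M}(F_0+F_1r),\qquad Q\big(s,J(f-2c_\lambda/r)\big)=r^{-2M}(F_0-F_1r),
\]
for some $M$, with $F_0,F_1$ analytic at $\lambda$. Restricting the identity $F_0+F_1r=0$ to lines through $\lambda$ shows that $F_0=F_1=0$. So the equation survives when the sign of one charge is reversed, first near $\lambda$ and then everywhere by analyticity. The result is again a lattice potential, so we may repeat this. For every finite $E\subset\Pi$ we obtain
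\[
Q\Big(s,Jf(s)+\sum_{\lambda\in E}y_\lambda\Big)=0,\qquad y_\lambda=-2c_\lambda J|s-\lambda|^{-1}.
\]

Fix $s\notin\Pi$ with $Q(s,\cdot)\ne0$, and let $d$ be the degree of this polynomial. Take $d$-th finite differences. They show that the $d$-linear form associated with its top degree part vanishes on $(y_{\lambda_1},\dots,y_{\lambda_d})$ whenever the $\lambda_j$ are distinct. This is a contradiction if there are $d$ disjoint spanning families of vectors $y_\lambda$. So it suffices to show that the $y_\lambda$ span even after finitely many are discarded.

If they do not, there is a nonzero operator $L=\sum_{\beta_3\le1}l_\beta\partial^\beta$, with constant coefficients and order at most $N$, such that $L|y|^{-1}$ vanishes at all but finitely many points of a lattice translate. Since $|y|^{2N+1}L|y|^{-1}$ is a polynomial, $L|y|^{-1}$ vanishes for all $y\ne0$. Its Fourier transform, a multiple of $L(i\zeta)/|\zeta|^2$, is then a polynomial. This is impossible, as $L(i\zeta)$ has degree at most one in $\zeta_3$.
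\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Write $p=p_1$ and $h=k_1G(x-p)+k_1G(x+p)+h_0(x)$. Put
\[
u_1=x-p,\qquad u_2=x+p,\qquad u_3=-2x .
\]
The three functions $k_1G(u)$, $k_1G(u)$ and $-2h_0(-u/2)$ on $\R^3$ all have Laplacian $k_1c_0$. Subtract $k_1c_0|u|^2/6$ from each, and call the results $f_1,f_2,f_3$. They are lattice potentials; note that $h_0$ has poles, since its total charge is $-2k_1$. With $A_j=\Hess f_j(u_j)$ we have
\[
\nabla h=\sum\nabla f_j(u_j),\qquad\Hess h=A_1+A_2-2A_3,\qquad\partial_p\nabla h=A_2-A_1 .
\]

The triples $(x,p,v)$ with $\nabla h=0$, $(\Hess h)v=0$ and $|v|=1$ form a real analytic set. This is a countable union of analytic submanifolds \cite{BM}. Suppose that its projection to $p$ has positive measure. By Sard's theorem, the projection then has an analytic section $(x(p),v(p))$ over a ball $U$. Differentiate $\nabla h(x(p))=0$ and pair with $v$. This gives $(A_2-A_1)v=0$. Hence on $U$
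\begin{equation}\label{eq:A}
\sum u_j=0,\qquad\sum\nabla f_j(u_j)=0,\qquad A_1v=A_2v=A_3v .
\end{equation}
Shrink $U$ so that each $u_j$ has constant rank. Call $j$ \emph{open} if this rank is three, and assume then that $u_j$ is injective. If $j$ is not open, choose a nowhere vanishing analytic vector field $Y_j$ with $du_j(Y_j)=0$. Throughout, $\{i,j,l\}=\{1,2,3\}$.

\smallskip
\emph{Step 1: some index is open.} Suppose not. From $du_2-du_1=2\,\mathrm{Id}$ and $\sum du_j=0$, the vector $du_j(Y_i)=-du_l(Y_i)$ is a nonzero multiple of $Y_i$. In particular the $Y_i$ are pairwise independent.

Differentiating the second equation of \eqref{eq:A} along $Y_i$ gives $(A_j-A_l)Y_i=0$. At most one $Y_i$ is parallel to $v$. So at least two of the three differences $A_j-A_l$ vanish on a plane. Being symmetric and traceless, they vanish. Thus $A_1=A_2=A_3$ on $U$.

Now differentiate $A_l=A_i$ along $Y_i$, and $A_l=A_j$ along $Y_j$. The symmetric tensor $\nabla^3f_l(u_l)$ is annihilated by two independent vectors. So it is a multiple of the cube of a covector, and being traceless it is zero. One of $u_1,u_2$ has rank two, so $\nabla^3f_1$ or $\nabla^3f_2$ vanishes on a piece of surface. By uniqueness in the Cauchy problem for the Laplacian, that potential has constant Hessian. This is absurd.

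\smallskip
\emph{Step 2: if $i$ is open, then $u_j\circ u_i^{-1}$ is conformal for some open $j\ne i$.} Use $s=u_i$ as coordinates on $U$. Let $K$ be the field of quotients of analytic functions on $U$, and let $D=K[\partial_1,\partial_2,\partial_3]$ be its ring of differential operators. Let $\kd:K\to\Omega$ be the universal derivation of $K$ over $\R(s)$. We use three standard facts.
\begin{itemize}
\item $\Omega$ is a $D$-module, with $\partial_a\,\kd F=\kd\,\partial_aF$ \cite{Jo}.
\item Elements algebraically independent over $\R(s)$ have $K$-linearly independent differentials.
\item Let $\Psi$ lie in a $D$-module generated by finitely many elements, each killed by $P$ or by $P'$. Then $\Psi$ is killed by an operator whose principal symbol is a power of $\sigma(P)\sigma(P')$. This holds because the characteristic variety can only shrink on passing to submodules and quotients \cite[Section D.3]{HTT}.
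\end{itemize}

For $F$ analytic near $u_j(U)$ define
\[
\omega_j(F)=\kd\big(F(u_j)\big)-\sum_b(\partial_bF)(u_j)\,\kd u_j^b .
\]
The chain rule gives $Y\omega_j(F)=\sum_b(Yu_j^b)\,\omega_j(\partial_bF)$ for every vector field $Y\in D$. So for harmonic $F$, the element $\omega_j(F)$ is killed by
\[
P_j=\sum_b(\partial/\partial u_j^b)^2\ \text{ if $j$ is open},\qquad P_j=Y_j\ \text{ otherwise}.
\]

Apply $\kd$ to the second equation of \eqref{eq:A} and pair with $v$. The terms involving $\kd u_j$ add up to $A_1v\cdot\kd\sum u_j=0$. What remains is
\[
\sum_{j=1}^3\sum_bv^b\,\omega_j(\partial_bf_j)=0 .
\]
Since $\kd s=0$, the contribution of the index $i$ is $\Psi=(v\cdot\partial)\,\kd f_i$. Thus $\Psi$ lies in a module generated by six elements, each killed by $P_j$ or $P_l$. Hence $L\Psi=0$ for some $L$ whose symbol is a power of $\sigma(P_j)\sigma(P_l)$.

By Lemma \ref{lem:transc}, the elements $\partial^\beta\kd f_i$ with $\beta_3\le1$ are linearly independent over $K$. So the annihilator of $\kd f_i$ is $D\Delta$, and it contains $L\circ(v\cdot\partial)$. Therefore the irreducible polynomial $|\zeta|^2\in K[\zeta]$ divides $\sigma(L)\,(v\cdot\zeta)$. It must then divide $\sigma(P_j)$ or $\sigma(P_l)$, which proves the claim.

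\smallskip
\emph{Step 3: conclusion.} Two cases remain. In both we use that $\Hess|y|^{-1}$ is invertible and homogeneous of degree $-3$. We also use that an analytic identity extends to the complement of a discrete set in $\R^3$.

Suppose first that all three indices are open. By Step 2, both $C=du_2\,du_1^{-1}$ and $1+C$ are conformal. So $C=\beta+W$, with $\beta$ scalar, $W$ skew and $W^TW$ scalar. A skew $3\times3$ matrix is singular, so $W=0$. Equality of mixed partial derivatives makes $\beta$ constant, and so $u_2=\beta u_1+c$. By \eqref{eq:A},
\[
\det\big(\Hess f_1(s)-\Hess f_2(\beta s+c)\big)=0 .
\]
The two terms must therefore have the same poles, which forces $\beta\Lambda=\Lambda$. But $\beta=1$ makes $p$ constant, and $\beta=-1$ makes $u_3$ constant. Both are impossible.

Suppose next that exactly two indices $i,j$ are open. Then $C=du_j\,du_i^{-1}$ is conformal and $1+C$ is singular, so $C$ is orthogonal. A local isometry of $\R^3$ is affine, so $u_j=Cu_i+c$ with $C$ constant. Choose a unit vector $e$ with $Ce=-e$. Differentiating the second equation of \eqref{eq:A} along $e$ gives
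\[
\Hess f_i(s)\,e=\Hess f_j(Cs+c)\,e .
\]
Let $\lambda$ be a pole of $f_i$, with coefficient $c_\lambda$. Let $c'$, possibly zero, be the coefficient of $f_j$ at $C\lambda+c$. Comparing leading terms at $s=\lambda+y$ gives
\[
c_\lambda\big(3(e\cdot y)y-|y|^2e\big)=c'\big(-3(e\cdot y)Cy-|y|^2e\big).
\]
Taking $y\perp e$ shows that $c'=c_\lambda$, and it follows that $C=-1$. So $u_l$ and $A_l$ are constant. Now \eqref{eq:A} gives $\det(\Hess f_i(s)-A_l)=0$ for all $s$, which fails near a pole of $f_i$. This contradiction completes the proof.
\end{proof}

\end{document}
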